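\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathbf{1}}
\def\ZZ{\mathcal{Z}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\MM{\mathcal{M}}
\def\bA{\mathbf{A}}
\def\bD{\mathbf{D}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bK{\mathbf{K}}
\def\bM{\mathbf{M}}
\def\bU{\mathbf{U}}
\def\bV{\mathbf{V}}
\def\bW{\mathbf{W}}
\def\ba{\mathbf{a}}
\def\bd{\boldsymbol{\delta}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniqueness and convergence for switching walks]{Uniqueness and convergence to stationarity for switching random walks}
\author{Claude}
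\date{Autonomous unpublished manuscript}

\begin{abstract}
A switching (or oscillating) random walk uses one step distribution to the right of zero and another to the left. For walks that cross zero infinitely often, Vysotsky found an invariant measure and proved in three special cases that it is the only locally finite one. We prove this uniqueness with no additional hypothesis. We then drop the crossing assumption and list all locally finite invariant measures for arbitrary step distributions. Finally, we solve a convergence problem that goes back to Borovkov: when the invariant measure is finite, the walk converges in distribution from any given starting point if and only if it is aperiodic. No smoothness of the steps is required. We also describe the periodic case and determine when the convergence holds in total variation.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
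Let $F$ and $F'$ be probability distributions on $\R$, both different from $\delta_0$, and let $\alpha\in[0,1]$. The \emph{switching random walk} $(Y_n)_{n\ge0}$ is the Markov chain with the kernel
\[
P(x,\cdot):=
\begin{cases}
\delta_x*F, & x>0,\\
\delta_x*F', & x<0,\\
\alpha F+(1-\alpha)F', & x=0.
\end{cases}
\]
Kemperman~\cite{Kemperman} studied it under the name of oscillating random walk. Let $S$ and $S'$ be independent random walks started at zero, with steps $X_n$ of law $F$ and $X_n'$ of law $F'$. The chain $Y$ crosses zero infinitely often a.s.\ exactly when
\begin{equation}\label{eq:cross}
\liminf_{n\to\infty}S_n=-\infty\quad\text{and}\quad\limsup_{n\to\infty}S_n'=+\infty\quad\text{a.s.}
\end{equation}

Borovkov~\cite{Borovkov} found an invariant distribution of $Y$ for steps with finite means directed towards zero. Br\'emont~\cite{Bremont} and Vo~\cite{Vo} gave an invariant measure for integer steps that always point towards zero. The most general result we know of is due to Vysotsky~\cite[Theorem~1]{V}. Assuming only~\eqref{eq:cross}, he constructed an explicit invariant measure $\mu$. He proved that it is the only locally finite one, up to a constant factor, in three cases: when $X_1\le0\le X_1'$ a.s., when $F=F'$, and when $Y$ is topologically recurrent on $\supp\mu$.

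Convergence to the invariant distribution is less well understood. It is classical for lattice steps, and Lotov~\cite{Lotov} proved it when both $S_k$ and $S_k'$ have absolutely continuous components for some $k$. The general problem, which originates in~\cite{Borovkov}, is stated as unsolved in~\cite[Sections~1.1 and~1.3]{V}. Recent local limit theorems~\cite{EPW,PPV} address a different question, the asymptotics of point probabilities.

In this paper we prove that~\eqref{eq:cross} alone implies the uniqueness of $\mu$, we find all locally finite invariant measures when~\eqref{eq:cross} fails, and we solve the convergence problem.

\subsection{Notation and results}
Put $\ZZ_u:=u\Z$ for $u>0$ and $\ZZ_0:=\R$. Let $\lambda_u$ be $u$ times the counting measure on $\ZZ_u$ for $u>0$, and let $\lambda_0$ be the Lebesgue measure. Denote by $\ZZ_h$, $\ZZ_{h'}$ and $\ZZ=\ZZ_d$ the closed subgroups of $\R$ generated by $\supp F$, by $\supp F'$ and by their union. Put $\lambda:=\lambda_d$.

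For a measure $m$ and $t\in[0,1]$, put
\[
m_t^+:=(\I_{(0,\infty)}+t\I_{\{0\}})\,m,\qquad m_t^-:=m-m_t^+,\qquad m^\pm:=m_\alpha^\pm .
\]
An \emph{invariant measure} always means a locally finite Borel measure $m$ on $\ZZ$ such that $mP=m$, that is, $m=m^+*F+m^-*F'$.

We use the following possibly defective laws of first ladder heights: $D$ is the weak descending and $A$ the strict ascending one for $S$, while $A'$ is the weak ascending and $D'$ the strict descending one for $S'$. Condition~\eqref{eq:cross} says that $D$ and $A'$ are probabilities~\cite[Section~XII.2]{Feller}. The four renewal measures
\[
U:=\sum_{n\ge0}A^{*n},\qquad W:=\sum_{n\ge0}D^{*n},\qquad U':=\sum_{n\ge0}(D')^{*n},\qquad W':=\sum_{n\ge0}(A')^{*n}
\]
are locally finite. Put
\[
p:=1-D(\{0\})>0,\qquad p':=1-A'(\{0\})>0,\qquad a:=\frac{\alpha p}{\alpha p+(1-\alpha)p'}.
\]
For a locally finite measure $\xi$ on $\ZZ$ with $\xi*A'\le\xi$ and $\xi*D\le\xi$, define
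\[
\MM(\xi):=U*(\xi_a^+-\xi_a^+*A')+U'*(\xi_a^--\xi_a^-*D).
\]

Under~\eqref{eq:cross}, the measure of~\cite{V} is $\mu:=\MM(\lambda)$. Put $g:=\I_{(0,\infty)}+a\I_{\{0\}}$ and $\kappa:=U\otimes A'+U'\otimes D$. Then $\mu=f\lambda$, where
\begin{equation}\label{eq:f}
f(y):=\iint|g(y-u)-g(y-u-v)|\,\kappa(du,dv),\qquad \mu(\ZZ)=\iint|v|\,\kappa(du,dv).
\end{equation}
By~\cite[Theorem~1]{V}, $\mu$ is finite if and only if $-\infty<\E X_1<0<\E X_1'<\infty$.

\begin{theorem}\label{thm:unique}
Assume~\eqref{eq:cross}. Then the invariant measures of $Y$ are exactly $c\mu$, $c\ge0$.
\end{theorem}

The next statement was proved in~\cite[Corollary~1]{V} for recurrent walks.

\begin{cor}\label{cor:ergodic}
Assume~\eqref{eq:cross}. Then $\mu$ is ergodic: for every measurable shift-invariant set of paths $E$, either $\P_x(Y\in E)=0$ for $\mu$-a.e.\ $x$, or $\P_x(Y\in E)=1$ for $\mu$-a.e.\ $x$.
\end{cor}

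We now remove assumption~\eqref{eq:cross}. Put $\theta:=0$ if $\liminf S_n=-\infty$ a.s. Otherwise let $\theta$ be the positive root of $\E e^{-\theta X_1}=1$, if there is one. Likewise, put $\theta':=0$ if $\limsup S_n'=+\infty$ a.s., and otherwise let $\theta'$ be the positive root of $\E e^{\theta'X_1'}=1$, if there is one. Let $\EE$ and $\EE'$ be the sets of locally finite measures $\eta$ and $\eta'$ on $\ZZ$ such that, for all Borel $B$,
\[
\eta(B+y)=e^{\theta y}\eta(B)\quad(y\in\ZZ_h),\qquad \eta'(B+y)=e^{-\theta'y}\eta'(B)\quad(y\in\ZZ_{h'}).
\]
If $\theta$ does not exist, put $\EE:=\{0\}$. If $\theta'$ does not exist, put $\EE':=\{0\}$.

\begin{theorem}\label{thm:all}
Assume that~\eqref{eq:cross} fails. Then
\[
(\eta,\eta')\mapsto\MM(\eta*W'+\eta'*W)
\]
is a linear bijection from $\EE\times\EE'$ onto the set of invariant measures of $Y$. In particular, a non-zero invariant measure exists if and only if at least one of $\theta,\theta'$ exists. It is unique up to a constant factor if and only if exactly one of them exists and the corresponding span, $h$ or $h'$, equals $d$.
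\end{theorem}

For reflected random walks, the two theorems give uniqueness unconditionally.

\begin{cor}\label{cor:reflected}
The kernel $R(x,\cdot):=\P(|x+X_1|\in\cdot)$ on $\ZZ_h\cap[0,\infty)$ has, up to a constant factor, at most one non-zero locally finite invariant measure. It has one if and only if $\liminf S_n=-\infty$ a.s.\ or $\E e^{-tX_1}=1$ for some $t>0$.
\end{cor}

We turn to convergence and assume~\eqref{eq:cross} again. Fix a point $b\in\supp(F+F')$. Let $\ZZ_\ell$ be the closed subgroup generated by the differences of points of $\supp(F+F')$. A walk started at $x$ satisfies $Y_n\in x+nb+\ZZ_\ell$ a.s. We call $Y$ \emph{aperiodic} if $\ell=d$. For $d=0$, this just means that $F+F'$ is not concentrated on an arithmetic progression.

\begin{theorem}\label{thm:conv}
Assume~\eqref{eq:cross} and let $x\in\ZZ$. If $\mu$ is infinite, then $\P_x(|Y_n|\le r)\to0$ for every $r>0$. If $\mu$ is finite, the following is true.
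\begin{enumerate}[label=\alph*),leftmargin=*]
\item\label{it:weak} The laws $\P_x(Y_n\in\cdot)$ converge weakly if and only if $Y$ is aperiodic. In this case the limit is $\mu/\mu(\ZZ)$.
\item\label{it:per} If $\ell>0$, then
\[
\sum_{y\in x+nb+\ell\Z}\Big|\P_x(Y_n=y)-\frac{\ell f(y)}{\mu(\ZZ)}\Big|\to0 .
\]
\item\label{it:tv} The laws $\P_x(Y_n\in\cdot)$ converge in total variation if and only if either $\ell=d>0$ or some convolution power of $F+F'$ has a non-zero absolutely continuous component.
\end{enumerate}
\end{theorem}

\subsection{Discussion of the results}
\begin{enumerate}[label=\alph*),leftmargin=*]
\item \emph{Uniqueness.} The three cases of~\cite{V} do not exhaust~\eqref{eq:cross}. Rogozin and Foss~\cite{RF} constructed transient switching walks with $\E X_1=\E X_1'=0$. These belong to none of the three cases, and Theorem~\ref{thm:unique} applies to them. Local finiteness cannot be dropped, as shown in~\cite[Section~1.3]{V}.

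\item \emph{Form of the invariant measures.} One can think of $\eta$ and $\eta'$ as streams of mass arriving from $+\infty$ and $-\infty$. When $\theta$ exists, $\EE$ is isomorphic to the cone of finite measures on the compact group $\ZZ/\ZZ_h$. Its dimension is therefore $1$ if $h=d$, is $h/d$ if $d>0$, and is infinite if $h>d=0$. For $F=F'$, the classification is Deny's theorem~\cite{Deny} on the line, whose one-sided case we use as a tool.

\item \emph{Convergence.} Theorem~\ref{thm:conv}\,\ref{it:weak} holds from every starting point and covers singular steps, for which no minorization is available. Part~\ref{it:tv} replaces the sufficient condition of~\cite{Lotov} by a necessary and sufficient one. We do not treat rates of convergence, nor the convergence of the chains of overshoots.

For infinite $\mu$, no normalization gives convergence to $\mu$ in general. This is seen from an example of a known type, cf.~\cite[Section~I.10]{Chung}. Take $\alpha=1$, $X_1=-1$ and $\P(X_1'=n_k-1)=2^{-k}$ for $k\ge1$, where $n_1=2$, $n_2=3$, and $n_k$ increases. Then $Y$ is aperiodic, and $u_n:=\P_{-1}(Y_n=-1)$ is the renewal sequence of $\sum_k2^{-k}\delta_{n_k}$. We have $u_{n_k}\ge2^{-k}$. On the other hand, $u_{n_k-1}$ involves only the first $k-1$ atoms, which form a defective law, so $u_{n_k-1}\le4^{-k}$ for $k\ge3$ if $n_k$ grows fast enough. Hence $\P_{-1}(Y_n=0)/\P_{-1}(Y_n=-1)=u_{n+1}/u_n$ is unbounded.

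\item \emph{Method of the proofs.} We take two ideas from~\cite{V}: lifting invariant measures from the chain of switching ladder heights, and passing to the measure $\xi$ of Proposition~\ref{prop:cone}, to which Deny's theorem applies. In~\cite{V}, recurrence is needed to show that the lifting is onto. We replace it by the inequality of Lemma~\ref{lem:key}. Related uses of ladder variables are classical for walks killed outside a half-line; see~\cite[Section~19]{Spitzer} and~\cite{Doney}.

For Theorem~\ref{thm:conv} we repeat the computation in space-time. This gives a factorization of the type introduced by Kemperman~\cite{Kemperman}, and reduces the problem to a renewal theorem for a convolution of two planar renewal measures. We prove that theorem by the selection argument which Feller~\cite[Section~XI.2]{Feller} used for the ordinary renewal theorem.
\end{enumerate}

\medskip
Theorems~\ref{thm:unique} and~\ref{thm:all} are proved in Section~\ref{sec:inv}, Theorem~\ref{thm:conv} in Section~\ref{sec:conv}, and the corollaries in Section~\ref{sec:further}.

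\section{Invariant measures and their uniqueness}\label{sec:inv}

In this section~\eqref{eq:cross} is not assumed unless we say so. The reflection $y\mapsto-y$ exchanges the roles of the two half-lines, and of the pairs $(D,A')$, $(A,D')$, $(U,U')$, $(W,W')$. We refer to this as symmetry. Identities that involve differences of locally finite measures are understood on bounded sets.

As in~\cite{V}, we resolve the randomness at zero with i.i.d.\ coins $\beta_n\in\{0,1\}$, $n\ge0$, where $\P(\beta_n=1)=\alpha$. Call a time $n$ \emph{positive} if $Y_n>0$, or if $Y_n=0$ and $\beta_n=1$. Call it \emph{negative} otherwise. The next step has law $F$ after a positive time and law $F'$ after a negative one.

Put $\gamma:=\inf\{n\ge1:S_n\le0\}$. The duality lemma~\cite[Section~XII.2]{Feller} states that $U=\sum_{n\ge0}\P(S_n\in\cdot,\gamma>n)$. Convolving with $F$, and using symmetry, we get
\begin{equation}\label{eq:WH}
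\delta_0+U*F=U+D,\qquad \delta_0+U'*F'=U'+A'.
\end{equation}

\subsection{Time reversal and reduction to the ladder heights}

\begin{lemma}\label{lem:key}
Every invariant measure $m$ satisfies $m^+*A\le m^+$ and $m^-*D'\le m^-$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality. Since $m^+*A$ is concentrated on $(0,\infty)$, fix a Borel set $B\subset(0,\infty)$. Let $\P_m:=\int\P_x\,m(dx)$ and fix $N\ge1$. For $1\le k\le N$, consider the event
\[
E_k:=\{N-k\text{ is positive},\ Y_N\in B,\ Y_{N-k}<Y_N\le Y_j\text{ for }N-k<j<N\}.
\]
These events are disjoint, because on $E_k$ the time $N-k$ is the last one before $N$ at which $Y$ is below $Y_N$. On $E_k$, all the times $N-k,\dots,N-1$ are positive. By invariance, $\P_m(Y_{N-k}\in\cdot,\ N-k\text{ is positive})=m^+$. Hence
\begin{align*}
\P_m(E_k)&=\int\P(x+S_k\in B,\ S_k>0,\ S_k\le S_j\text{ for }0<j<k)\,m^+(dx)\\
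&=\int\P(x+S_k\in B,\ S_k>0,\ S_j\le0\text{ for }0<j<k)\,m^+(dx),
\end{align*}
where we reversed the order of $X_1,\dots,X_k$. The last expression does not depend on $N$, and its sum over all $k\ge1$ is $m^+*A(B)$. Its sum over $k\le N$ is at most $\P_m(Y_N\in B)=m^+(B)$. It remains to let $N\to\infty$.
\end{proof}

We will use the following elementary fact. Let $K$ be a sub-probability on $[0,\infty)$ with $K(\{0\})<1$, and let $\rho,\sigma$ be locally finite measures on $[0,\infty)$. Then
\begin{equation}\label{eq:renewal}
\rho=\sigma+\rho*K\quad\Longleftrightarrow\quad\rho=\sigma*\sum_{n\ge0}K^{*n}.
\end{equation}
Indeed, iterate the first equation and use $\rho*K^{*n}([0,r])\le\rho([0,r])K^{*n}([0,r])\to0$. The converse is clear. The same fact holds on $(-\infty,0]$.

\begin{proposition}\label{prop:lift}
The mapping $\varphi\mapsto U*\varphi^++U'*\varphi^-$ is a bijection from the set of locally finite measures on $\ZZ$ that solve
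\begin{equation}\label{eq:ladder}
\varphi=\varphi^+*D+\varphi^-*A'
\end{equation}
onto the set of invariant measures of $Y$.
\end{proposition}

\begin{proof}
Let $\varphi$ be locally finite and put $m:=U*\varphi^++U'*\varphi^-$. Then $m$ is locally finite. Since $U(\{0\})=U'(\{0\})=1$, we have $m^+=U*\varphi^+$ and $m^-=U'*\varphi^-$. By~\eqref{eq:renewal}, $m$ determines $\varphi$. Convolve the identities~\eqref{eq:WH} with $\varphi^+$ and $\varphi^-$ respectively, and add them:
\[
\varphi+mP=m+\varphi^+*D+\varphi^-*A'.
\]
Thus $m$ is invariant if and only if $\varphi$ solves~\eqref{eq:ladder}.

It remains to show that every invariant $m$ has the above form. By Lemma~\ref{lem:key}, $m^+-m^+*A$ and $m^--m^-*D'$ are non-negative measures. Their masses at zero are $\alpha m(\{0\})$ and $(1-\alpha)m(\{0\})$. Hence they equal $\varphi^+$ and $\varphi^-$, where $\varphi$ is their sum. Now~\eqref{eq:renewal} gives $m=U*\varphi^++U'*\varphi^-$.
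\end{proof}

\subsection{Reduction to a translation-invariant equation}
Let $\CC$ be the set of locally finite measures $\xi$ on $\ZZ$ such that
\begin{equation}\label{eq:cone}
\xi*A'\le\xi,\qquad\xi*D\le\xi,\qquad\xi+\xi*A'*D=\xi*A'+\xi*D.
\end{equation}

\begin{proposition}\label{prop:cone}
The mapping $\MM$ is a bijection from $\CC$ onto the set of invariant measures of $Y$.
\end{proposition}

\begin{proof}
Let $\xi$ be a locally finite measure that satisfies the two inequalities in~\eqref{eq:cone}. Then $\xi_a^+-\xi_a^+*A'$ and $\xi_a^--\xi_a^-*D$ are non-negative. Their masses at zero are $ap'\xi(\{0\})$ and $(1-a)p\,\xi(\{0\})$, which are in the ratio $\alpha:(1-\alpha)$. So their sum $\varphi$ satisfies
\begin{equation}\label{eq:phixi}
\varphi^+=\xi_a^+-\xi_a^+*A',\qquad\varphi^-=\xi_a^--\xi_a^-*D,
\end{equation}
and $\MM(\xi)=U*\varphi^++U'*\varphi^-$. By~\eqref{eq:renewal}, $\varphi$ determines $\xi$. The convolutions of $\xi_a^\pm$ with $A'$, $D$ and $A'*D$ are all dominated by $\xi$. We may therefore expand and obtain
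\[
\varphi-\varphi^+*D-\varphi^-*A'=\xi-\xi*A'-\xi*D+\xi*A'*D.
\]
Thus $\varphi$ solves~\eqref{eq:ladder} if and only if $\xi\in\CC$.

In view of Proposition~\ref{prop:lift}, it remains to show that every locally finite solution $\varphi$ of~\eqref{eq:ladder} arises in this way. Put $\xi:=\varphi^+*W'+\varphi^-*W$. This measure is locally finite. Its two terms have the masses $\alpha\varphi(\{0\})/p'$ and $(1-\alpha)\varphi(\{0\})/p$ at zero. Hence $\xi_a^+=\varphi^+*W'$ and $\xi_a^-=\varphi^-*W$, and~\eqref{eq:phixi} holds.

To check the two inequalities, put $W_{(n)}:=\sum_{k<n}D^{*k}$. We claim that for $n\ge0$,
\[
\varphi^++\varphi^-*W_{(n)}=\varphi^+*D^{*n}+\varphi^-*W_{(n)}*A'.
\]
This is trivial for $n=0$. To pass from $n$ to $n+1$, add $\varphi^-*D^{*n}$ to both sides and substitute~\eqref{eq:ladder} into the resulting term $\varphi*D^{*n}$. Now drop the first term on the right and let $n\to\infty$. This gives $\xi_a^-*A'\le\varphi^++\xi_a^-$. Adding $\xi_a^+*A'=\xi_a^+-\varphi^+$, we get $\xi*A'\le\xi$. By symmetry, $\xi*D\le\xi$.
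\end{proof}

\subsection{Convolution equations for the ladder heights}
We need two classical results.

\begin{theorem}\label{thm:deny}
\leavevmode
\begin{enumerate}[label=\alph*),leftmargin=*]
\item\label{it:CD} \emph{(Choquet and Deny~\cite{CD}.)} Let $\sigma$ be a probability on a closed subgroup of $\Z\times\R$. If a bounded continuous function $q$ on this subgroup satisfies $q*\sigma=q$, then every point of $\supp\sigma$ is a period of $q$.
\item\label{it:De} \emph{(Deny~\cite{Deny}; see also~\cite[Chapter~2]{RL}.)} Let $\sigma$ be a finite measure on $(-\infty,0]$ with $\sigma(\{0\})<1$. Suppose that a continuous function $q\ge0$ on $\R$, not identically zero, satisfies $q*\sigma=q$. Then $\int e^{-ty}\sigma(dy)=1$ for some real $t$, and every point of $\supp\sigma$ is a period of $e^{-ty}q(y)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:group}
Assume that $\P(X_1<0)>0$. Let $\Sigma$ be a closed subgroup of $\Z\times\R$ such that $(\gamma,S_\gamma)\in\Sigma$ a.s.\ on $\{\gamma<\infty\}$. Then $(1,X_1)\in\Sigma$ a.s. In particular, the closed subgroup of $\R$ generated by $\supp D$ is $\ZZ_h$.
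\end{lemma}

\begin{proof}
On $\{X_1\le0\}$ we have $\gamma=1$, so $(1,X_1)\in\Sigma$ a.s.\ on this event. Choose $\eps>0$ with $\P(X_1\le-\eps)>0$. Condition on $X_1=y>0$. With positive probability, the next $\lceil y/\eps\rceil$ steps are all at most $-\eps$. On this event $\gamma$ is finite, and for $F$-a.e.\ $y$ we have a.s.
\[
(1,y)=(\gamma,S_\gamma)-\sum_{i=2}^\gamma(1,X_i)\in\Sigma.
\]
For the last claim, take $\Sigma$ to be the product of $\Z$ and the subgroup in question.
\end{proof}

\begin{lemma}\label{lem:E}
For a locally finite measure $\eta$ on $\ZZ$, we have $\eta*D=\eta$ if and only if $\eta\in\EE$, and $\eta*A'=\eta$ if and only if $\eta\in\EE'$.
\end{lemma}

\begin{proof}
By symmetry we only consider $D$. Write $\hat\sigma(t):=\int e^{-ty}\sigma(dy)$. The equation $\hat D(t)=1$ has no negative root and at most one real root, by monotonicity and $D(\{0\})<1$. Zero is a root exactly when $\liminf S_n=-\infty$ a.s. For $t>0$ we have $0<\hat U(t)<\infty$, and~\eqref{eq:WH} shows that $\hat D(t)=1$ if and only if $\hat F(t)=1$. Thus a root exists if and only if $\theta$ exists, and then it equals $\theta$.

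If $\eta\in\EE$ is non-zero, then $\eta*D=\hat D(\theta)\eta=\eta$. Conversely, let $\eta*D=\eta\ne0$. Apply Theorem~\ref{thm:deny}\,\ref{it:De} to $q:=\eta*\phi$ for continuous compactly supported $\phi\ge0$. We see that $\theta$ exists, so that $\P(X_1<0)>0$. By Lemma~\ref{lem:group}, $q(z+y)=e^{\theta y}q(z)$ for all $z\in\R$ and $y\in\ZZ_h$. Since $\phi$ is arbitrary, $\eta\in\EE$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:unique} and~\ref{thm:all}}
By Proposition~\ref{prop:cone}, we have to find $\CC$. We use two observations. First, if $\eta\in\EE$ is non-zero, then $e^{-\theta y}\eta(dy)$ is periodic. So for every bounded interval $J$ of length greater than $h$, there are $c_1,c_2>0$ such that
\begin{equation}\label{eq:growth}
c_1e^{\theta y}\le\eta(J+y)\le c_2e^{\theta y},\qquad y\in\R.
\end{equation}
The same holds in $\EE'$, with $-\theta'$ and $h'$ in place of $\theta$ and $h$.

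Second, if $\xi$ is locally finite and $\xi*K\le\xi$ for a sub-probability $K$, then we have the Riesz decomposition
\begin{equation}\label{eq:riesz}
\xi=(\xi-\xi*K)*\sum_{n\ge0}K^{*n}+\zeta,\qquad\zeta*K=\zeta.
\end{equation}
Here $\zeta$ is the decreasing limit of $\xi*K^{*n}$, and $\zeta*K=\zeta$ by dominated convergence.

Let $\xi\in\CC$, and put $\eta:=\xi-\xi*A'$ and $\eta':=\xi-\xi*D$. The equation in~\eqref{eq:cone} can be read as $\eta*D=\eta$, and also as $\eta'*A'=\eta'$. Hence $\eta\in\EE$ and $\eta'\in\EE'$ by Lemma~\ref{lem:E}.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Under~\eqref{eq:cross} we have $\theta=\theta'=0$ and $W'(\R)=\infty$. If $\eta\ne0$, then $\eta*W'(J)=\infty$ by~\eqref{eq:growth}. This is impossible, since $\eta*W'\le\xi$ by~\eqref{eq:riesz}. Thus $\eta=0$, and $\eta'=0$ by symmetry. By Lemma~\ref{lem:E}, $\xi$ is invariant under shifts by $\ZZ_h+\ZZ_{h'}$, which is dense in $\ZZ$. Therefore $\xi=c\lambda$. Conversely, $\lambda\in\CC$ because $D$ and $A'$ are probabilities.
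\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $\theta$ and $\theta'$ both exist, then $\theta+\theta'>0$. So $\EE\cap\EE'=\{0\}$ by~\eqref{eq:growth}, and this is trivially true in the other cases as well.

By~\eqref{eq:riesz}, $\xi=\eta*W'+\zeta$ with $\zeta*A'=\zeta$. The first term is invariant under convolution with $D$, hence $\zeta-\zeta*D=\eta'$. Applying~\eqref{eq:riesz} to $\zeta$ gives $\zeta=\eta'*W+\omega$ with $\omega*D=\omega$. Both $\zeta$ and $\eta'*W$ are invariant under convolution with $A'$, and so is $\omega$. Thus $\omega\in\EE\cap\EE'=\{0\}$, and $\xi=\eta*W'+\eta'*W$.

Conversely, take any $(\eta,\eta')\in\EE\times\EE'$. If $\eta\ne0$, then either $\theta>0$ or $A'$ is defective. In both cases $\int e^{-\theta y}A'(dy)<1$, hence $\int e^{-\theta y}W'(dy)<\infty$. By~\eqref{eq:growth}, $\eta*W'$ is locally finite, and by symmetry so is $\eta'*W$. Their sum $\xi$ satisfies $\xi-\xi*A'=\eta$ and $\xi-\xi*D=\eta'$. Therefore $\xi\in\CC$, and $\xi$ determines $(\eta,\eta')$.

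The last two claims of the theorem follow because, when $\theta$ exists, $\EE$ is non-zero and is a single ray exactly when $h=d$; the same applies to $\EE'$.
\end{proof}

\section{Convergence}\label{sec:conv}

In this section we assume~\eqref{eq:cross} and prove Theorem~\ref{thm:conv}.

\subsection{Factorization in space-time}
Bold letters denote measures on $\Z\times\R$, and $\bM_n:=\bM(\{n\}\times\cdot)$ is the fibre at time $n$. The signed measures on $\N_0\times\R$ with finite fibres form a commutative ring under convolution, with the unit $\bd:=\delta_{(0,0)}$. Put
\[
\bD:=\P((\gamma,S_\gamma)\in\cdot),\qquad\bU:=\sum_{n\ge0}\P((n,S_n)\in\cdot,\gamma>n),\qquad\bW:=\sum_{k\ge0}\bD^{*k}=(\bd-\bD)^{-1}.
\]
Define $\bA',\bU',\bW'$ in the same way from $S'$ and its first weak ascending ladder time. The projections of these six measures to $\R$ are $D,U,W,A',U',W'$. All six are concentrated on the group
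\[
\Gamma:=\{(n,y):n\in\Z,\ y\in nb+\ZZ_\ell\}.
\]
This is the closed subgroup generated by $\{1\}\times\supp(F+F')$. By Lemma~\ref{lem:group} and symmetry, it is also the closed subgroup generated by $\supp(\bD+\bA')$. Let $\Lambda$ be the Haar measure on $\Gamma$ with the fibres $\Lambda_n=\delta_{nb}*\lambda_\ell$. For $x\in\R$, put
\[
\bV:=\bW*\bW',\qquad\bV^x:=\delta_{(0,x)}*\bV,\qquad\Lambda_n^x:=\delta_x*\Lambda_n.
\]

Start $Y$ at $x\in\R$ and define the switching ladder times as in~\cite{V}. Namely, $T_0:=0$, and $T_{k+1}$ is the first $n>T_k$ such that $Y_n\le Y_{T_k}$ if the time $T_k$ is positive, and such that $Y_n\ge Y_{T_k}$ if it is negative. Put
\[
\bH:=\sum_{k\ge0}\P_x((T_k,Y_{T_k})\in\cdot),\qquad\bG:=\sum_{n\ge0}\P_x((n,Y_n)\in\cdot).
\]
Note that $\bH_n(\R)\le1$. Let $\bH^\pm$ have the fibres $(\bH_n)^\pm$. The step distribution does not change between consecutive ladder times, and the coin $\beta_{T_k}$ is independent of $(T_k,Y_{T_k})$. So the strong Markov property gives
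\begin{equation}\label{eq:GH}
\bG=\bH^+*\bU+\bH^-*\bU',\qquad\bH=\delta_{(0,x)}+\bH^+*\bD+\bH^-*\bA'.
\end{equation}
Write the second identity as $\bH^+*(\bd-\bD)+\bH^-*(\bd-\bA')=\delta_{(0,x)}$ and multiply it by $\bV$:
\begin{equation}\label{eq:V}
\bV^x=\bV^{x,+}+\bV^{x,-},\qquad\text{where }\bV^{x,+}:=\bH^+*\bW',\quad\bV^{x,-}:=\bH^-*\bW.
\end{equation}
The two terms are concentrated on $\{y\ge0\}$ and $\{y\le0\}$, respectively. Substituting into the first identity in~\eqref{eq:GH}, we obtain
\begin{equation}\label{eq:G}
\bG=\bV^{x,+}*(\bd-\bA')*\bU+\bV^{x,-}*(\bd-\bD)*\bU'.
\end{equation}

We also need to know how~\eqref{eq:V} splits the mass on the axis $\Z\times\{0\}$. Denote restriction to this axis by $\circ$. Then
\[
(\bV^{x,+})^\circ=\alpha\,\bH^\circ*(\bd-\bA'^\circ)^{-1},\qquad(\bV^{x,-})^\circ=(1-\alpha)\,\bH^\circ*(\bd-\bD^\circ)^{-1}.
\]
It follows that
\begin{equation}\label{eq:axis}
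(\bV^{x,+})^\circ=\ba*(\bV^x)^\circ,\qquad\ba:=\alpha(\bd-\bD^\circ)*\sum_{k\ge0}\big(\alpha\bD^\circ+(1-\alpha)\bA'^\circ\big)^{*k}.
\end{equation}
Since $p,p'>0$, $\ba$ is a finite signed measure on $\Gamma\cap(\N_0\times\{0\})$. Its total mass is $a$.

\begin{lemma}\label{lem:bound}
There is a constant $C$ such that $\bV_n(J)\le C(|J|+1)$ for every $n$ and every interval $J$ of length $|J|$. If $\mu$ is finite, then for each $x$ both families $(\bG_n)_{n\ge0}$ and $(f\Lambda_n^x)_{n\ge0}$ are bounded and tight.
\end{lemma}

\begin{proof}
By~\eqref{eq:V} and $\bH_j(\R)\le1$,
\[
\bV_n([-1,1]-x)=\bV_n^x([-1,1])\le W'([0,1])+W([-1,0])=:C.
\]
This holds for all $x\in\R$, which proves the first claim.

Let $\mu$ be finite. By~\eqref{eq:f}, $U$ and $U'$ are finite, and $A'$ and $D$ have finite means. Multiplying~\eqref{eq:V} by $\bd-\bA'$ gives
\[
\bH^++\bV^{x,-}=\delta_{(0,x)}*\bW+\bV^{x,-}*\bA'.
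\]
Hence for $r>|x|$,
\[
\bH_n((r,\infty))=\int\bV_{n-i}^{x,-}((r-v,0])\,\bA'(di,dv)\le C\int_{v>r}(v+1)\,A'(dv).
\]
By~\eqref{eq:GH}, $\bG_n((2r,\infty))\le U(\R)\sup_j\bH_j((r,\infty))+U((r,\infty))$. This tends to zero as $r\to\infty$, uniformly in $n$. The left tail is symmetric.

Finally, as a function of $y$, the integrand defining $f$ in~\eqref{eq:f} is a convex combination of the indicators of the two half-open intervals with endpoints $u$ and $u+v$. Its integral against $\Lambda_n^x$ is thus at most $|v|+\ell$, which is $\kappa$-integrable. It vanishes for $|y|>|u|+|v|$. This proves the claim on $f\Lambda_n^x$.
\end{proof}

\subsection{A renewal theorem for two ladder processes}
Say that signed measures $\rho_k$ on $\R$ tend to zero \emph{strongly} if $|\rho_k|([-r,r])\to0$ for every $r$. Say that they tend to zero \emph{locally} if they do so strongly when $\ell>0$, and vaguely when $\ell=0$. For a sequence $n_k\to\infty$ and a constant $c\ge0$, consider the property
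\begin{equation}\label{eq:star}
\bV_{n_k+j}-c\Lambda_{n_k+j}\to0\quad\text{for every }j\in\Z.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $x\in\ZZ$. If~\eqref{eq:star} holds locally, then $\bG_{n_k+j}-cf\Lambda^x_{n_k+j}\to0$ locally for every $j\in\Z$. The same is true with ``strongly'' in place of ``locally''.
\end{lemma}

\begin{proof}
By assumption, $\bV^x_{n_k+j}-c\Lambda^x_{n_k+j}\to0$. We first show that, in the same sense and for every $j$,
\begin{equation}\label{eq:half}
\bV^{x,+}_{n_k+j}-cg\Lambda^x_{n_k+j}\to0,\qquad\bV^{x,-}_{n_k+j}-c(1-g)\Lambda^x_{n_k+j}\to0.
\end{equation}
If $\ell=0$, then $\Lambda_n^x=\lambda_0$ has no atom at zero, and~\eqref{eq:half} follows by restricting to the half-lines. If $\ell>0$, only the masses at zero need attention. Every $(i,0)\in\Gamma$ satisfies $\Lambda^x_{n-i}=\Lambda^x_n$. So the claim follows from~\eqref{eq:axis} by dominated convergence, using Lemma~\ref{lem:bound} and the fact that $\ba$ has total mass $a$.

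Put $\bK:=(\bd-\bA')*\bU$. This signed measure is concentrated on $\Gamma\cap\{y\ge0\}$ and has finite variation on each strip $\Z\times[0,r]$. For $(i,w)\in\Gamma$ we have $\delta_w*(g\Lambda^x_{n-i})=g(\cdot-w)\Lambda^x_n$. Therefore
\[
(\bV^{x,+}*\bK)_n-cf_+\Lambda^x_n=\int\delta_w*\big(\bV^{x,+}_{n-i}-cg\Lambda^x_{n-i}\big)\,\bK(di,dw),
\]
where
\[
f_+(y):=\int g(y-w)\,\bK(di,dw)=\iint\big[g(y-u)-g(y-u-v)\big]\,U(du)A'(dv).
\]
On $[-r,r]$, only the values $w\le r$ contribute, and the integrand has uniformly bounded variation by Lemma~\ref{lem:bound}. By~\eqref{eq:half} and dominated convergence, the difference tends to zero along $n=n_k+j$. The second term of~\eqref{eq:G} is treated symmetrically, and it contributes the part of $f$ that comes from $U'\otimes D$.
\end{proof}

\begin{proposition}\label{prop:renewal}
We have $\bV_n-\Lambda_n/\mu(\ZZ)\to0$ locally as $n\to\infty$, where $1/\infty:=0$.
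\end{proposition}

\begin{proof}
It suffices to show that every sequence $n_k\to\infty$ has a subsequence along which \eqref{eq:star} holds locally with $c=1/\mu(\ZZ)$.

\emph{Step 1: the limit points.} Choose $y_k\in[0,\ell]$ with $z_k:=(n_k,y_k)\in\Gamma$. By Lemma~\ref{lem:bound}, we can pass to a subsequence along which the measures $\bV^{(k)}:=\bV(z_k+\cdot)$ on $\Gamma$ converge vaguely to some $\bV^\infty$. Let $\phi$ be continuous and compactly supported on $\Gamma$. The functions $\bV^{(k)}*\phi$ are uniformly bounded, and they converge pointwise to the continuous function $q:=\bV^\infty*\phi$.

We have $\bV=\bW+\bV*\bA'$. Moreover, $\bW(z_k+\cdot)\to0$ vaguely, because $\bW(\Z\times[-r,r])=W([-r,r])<\infty$. By bounded convergence, $q=q*\bA'$. By symmetry, $q=q*\bD$. Theorem~\ref{thm:deny}\,\ref{it:CD} with $\sigma=(\bA'+\bD)/2$ shows that $q$ is constant. As $\phi$ is arbitrary, $\bV^\infty=c\Lambda$ for some $c\ge0$. Thus~\eqref{eq:star} holds locally; for $\ell>0$ we use here that $\Gamma$ is discrete and $(y_k)$ is bounded.

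\emph{Step 2: the constant.} Fix $x\in\ZZ$ and apply Lemma~\ref{lem:transfer}. If $\ell=0$, the probabilities $\bG_{n_k}$ converge vaguely to $c\mu$. This forces $c=0$ if $\mu$ is infinite. If $\mu$ is finite, then $c\mu(\ZZ)=1$ by tightness.

Let $\ell>0$. Taking the supremum over bounded intervals $J$, put
\[
\eps_N:=\sup_J\Big|\frac1N\sum_{j=1}^N\Lambda_j(J)-\lambda(J)\Big|.
\]
Then $\eps_N\to0$. Indeed, half-open intervals of length $\ell$ have measure $\ell$ under both $\Lambda_j$ and $\lambda$, so only the distribution of $jb$ modulo $\ell$ matters. If $d>0$, these multiples run periodically through $\ZZ/\ZZ_\ell$. If $d=0$, then $b/\ell$ is irrational, and their discrepancy tends to zero by Weyl's equidistribution theorem.

For $r\in(0,\infty]$, let $\kappa_r$ be the restriction of $\kappa$ to $\{|u|+|v|\le r\}$, and define $f_r$ by~\eqref{eq:f} with $\kappa_r$ in place of $\kappa$. Recall that $f_r$ is a mixture of indicators of intervals. Since $\Lambda^x_{n+j}=\delta_{x+nb}*\Lambda_j$ and $x+nb\in\ZZ$, for every $n$ we have
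\begin{equation}\label{eq:avg}
\Big|\frac1N\sum_{j=1}^N\int f_r\,d\Lambda^x_{n+j}-\int f_r\,d\lambda\Big|\le\eps_N\,\kappa_r(\R^2)
\end{equation}
whenever $\kappa_r$ is finite and $f_r$ is $\lambda$-integrable.

For finite $r$, the function $f_r\le f$ vanishes outside $[-r,r]$. So Lemma~\ref{lem:transfer} gives $\limsup_kc\int f_r\,d\Lambda^x_{n_k+j}\le1$ for every $j$. By~\eqref{eq:avg}, $c\int f_r\,d\lambda\le1$. Letting $r\to\infty$, we get $c=0$ if $\mu$ is infinite. If $\mu$ is finite, Lemmas~\ref{lem:bound} and~\ref{lem:transfer} give $c\int f\,d\Lambda^x_{n_k+j}\to1$ for every $j$. Then~\eqref{eq:avg} with $r=\infty$ yields $c\mu(\ZZ)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
Put $c:=1/\mu(\ZZ)$. By Proposition~\ref{prop:renewal} and Lemma~\ref{lem:transfer},
\[
\P_x(Y_n\in\cdot)-cf\Lambda_n^x\to0\quad\text{locally}.
\]
For infinite $\mu$ this is the claim. Assume from now on that $\mu$ is finite.

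By the tightness in Lemma~\ref{lem:bound}, the convergence above is weak if $\ell=0$, and holds in total variation if $\ell>0$. This proves Part~\ref{it:per}. It also proves the sufficiency in Part~\ref{it:weak}, since $f\Lambda_n^x=\mu$ when $\ell=d$. If $\ell\ne d$, then $\ell>0$ and $b\notin\ell\Z$. In this case $\E_xe^{2\pi iY_n/\ell}=e^{2\pi i(x+nb)/\ell}$ does not converge, which proves the necessity.

For $d>0$, Part~\ref{it:tv} follows from the first two parts. Let $d=0$. If all powers of $F+F'$ are singular, then so is $\P_x(Y_n\in\cdot)\le\delta_x*(F+F')^{*n}$. There is then no convergence in total variation, since the only possible limit $c\mu$ is absolutely continuous.

Suppose now that some power is non-singular. Then $\ell=0$. By Lemmas~\ref{lem:bound} and~\ref{lem:transfer}, it suffices to show that $\bV_n-c\lambda\to0$ strongly.

For some $i,j,r$, the measure $(F|_{[-r,r]})^{*i}*(F'|_{[-r,r]})^{*j}$ is non-singular. Choose $s>0$ with $\P(X_1\le-s)>0$, and $N\ge1$ with $Ns\ge2ir$. A path that makes $i$ steps in $[-r,r]$ and then $N$ steps in $(-\infty,-s]$ ends at a weak descending ladder time. Hence
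\[
W\ge(F|_{[-r,r]})^{*i}*(F|_{(-\infty,-s]})^{*N}.
\]
Together with the symmetric bound for $W'$, this shows that $W*W'$ dominates a non-singular finite measure. So some $D^{*k}*(A')^{*l}$ is non-singular, and therefore some power of $\bD*\bA'$ is non-singular with respect to $\Lambda$. The singular mass of its further powers decays geometrically. Thus for any $\eps>0$ there are a power $\bM$ of $\bD*\bA'$ and a continuous compactly supported $\phi$ on $\Gamma$ with $\|\bM-\phi\Lambda\|<\eps$ in total variation. Write
\[
\bV=(\bV-\bV*\bM)+\bV*(\phi\Lambda)+\bV*(\bM-\phi\Lambda),
\]
and consider the fibres of the three terms.

The first term is non-negative. Its fibres tend to zero vaguely, by Proposition~\ref{prop:renewal} and bounded convergence, and hence they tend to zero strongly. The fibres of the second term have uniformly bounded densities, which converge pointwise to $c\int\phi\,d\Lambda$. This number is within $c\eps$ of $c$. The fibres of the third term have variation at most $C(|J|+1)\eps$ on any interval $J$, by Lemma~\ref{lem:bound}. Since $\eps$ is arbitrary, $\bV_n-c\lambda\to0$ strongly. \qed

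\section{Further proofs}\label{sec:further}

\subsection{Ergodicity}
Let us prove Corollary~\ref{cor:ergodic}. We construct the walk started at $x$ by using the steps of $S$ and of $S'$ in their own order. That is, $Y_n=x+S'_{i_n}+S_{j_n}$, where $i_n$ and $j_n$ are the numbers of negative and positive times before $n$. For $t>|x|$, put
\[
i(t):=\min\{i:x+S_i'\ge t\},\qquad j(t):=\min\{j:-S_j\ge t\}.
\]
These are a.s.\ finite for all $t$ by~\eqref{eq:cross}. If $i_n=i(t)$ and $j_n<j(t)$, then $Y_n>0$, so $j_n$ increases next. If $j_n=j(t)$ and $i_n<i(t)$, then $Y_n<0$, so $i_n$ increases next. Therefore the path $(i_n,j_n)$ passes through $(i(t),j(t))$.

Permute the first $N$ of the i.i.d.\ triples $(X_k,X_k',\beta_{k-1})$. For $t>|x|+\sum_{k\le N}(|X_k|+|X_k'|)$, the numbers $i(t)$ and $j(t)$ exceed $N$ and do not change. Hence $Y_n$ does not change for $n\ge i(t)+j(t)$. By the Hewitt--Savage zero-one law, $q(x):=\P_x(Y\in E)$ takes only the values $0$ and $1$.

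Since $q=Pq$, both sets $\{q=0\}$ and $\{q=1\}$ are absorbing. The restrictions of $\mu$ to these sets are thus invariant. By Theorem~\ref{thm:unique}, one of them is zero. \qed

\subsection{Reflected random walks}
Let us prove Corollary~\ref{cor:reflected}, using the symmetrization of~\cite[Section~5.1]{V}. Take $F'$ to be the law of $-X_1$ and $\alpha=1/2$, so that $d=h=h'$. Then $P$ commutes with the reflection, and $|Y|$ has the kernel $R$. A symmetric measure is determined by its image under $y\mapsto|y|$. So the locally finite invariant measures of $R$ correspond bijectively to the symmetric invariant measures of $Y$.

If $\liminf S_n=-\infty$ a.s., then $\mu$ is symmetric and Theorem~\ref{thm:unique} applies. Otherwise, the bijection of Theorem~\ref{thm:all} gives a symmetric measure exactly when $\eta'$ is the reflection of $\eta$. The symmetric invariant measures are thus parametrized by $\EE$. This is a single ray if $\theta$ exists, and is $\{0\}$ if it does not. \qed

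\end{document}
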